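# Removable singularities of holomorphic Cartan geometries with arbitrary model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every effective holomorphic Cartan geometry on a domain over a Stein manifold extends to the envelope of holomorphy, outside a canonical analytic set of codimension at least two. Every singularity that remains is also a singularity of a flat geometry. This gives, for every model, a necessary and sufficient condition for all geometries to extend across sets of codimension two. For effective models the same condition governs extension to envelopes of holomorphy. We then list all models that allow an isolated singularity, and we decide the condition by a Dynkin diagram test for all compact homogeneous spaces of reductive groups.

## 1. Introduction

All manifolds, groups, bundles, connections and maps are holomorphic. A *model* is a connected homogeneous space $X=G/H$ of dimension $n\ge2$, where $G$ is any complex Lie group. It is *effective* if $G$ acts faithfully. A *geometry* is a Cartan geometry modelled on $G/H$, with no condition on its curvature.

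A closed set is *small* if it is locally contained in an analytic set of codimension at least two. A *domain* is a connected unramified Riemann domain $M$ over a Stein manifold. We write $\iota:M\to\hat M$ for its envelope of holomorphy.

### Previous results

McKay [M1, §8] proved that geometries extend across small sets for two classes of models. The first consists of the parabolic models. The second consists of the models for which *all* holomorphic maps to $X$ extend across small sets [M1, Theorem 8.1], and it includes the reductive models. He noted that the Hartogs analogue of Theorem 8.1 was unsolved. He also showed [M1, Proposition 7.4] that *flat* geometries extend across small sets exactly when $X$ has the following property.

> **(T)** Every local biholomorphism to $X$, defined on the complement of a small set, extends holomorphically across that set.

Later he proved that effective reductive and effective parabolic geometries extend from a domain to its envelope [M2]. To my knowledge these are the strongest known results for curved geometries. Ivashkovich [I] proved that local biholomorphisms to compact Kähler homogeneous manifolds extend to envelopes.

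### New results

**Theorem A.** *Take any effective model and any geometry on a domain $M$. There are an analytic set $Z\subset\hat M$ of codimension at least two, disjoint from $\iota(M)$, and a geometry on $\hat M\setminus Z$ which pulls back to the given one and extends to no point of $Z$. The set $Z$ is unique, and the geometry is unique up to isomorphism.*

**Theorem B.** *For any model the following are equivalent.*

1. *Every geometry extends across every small set.*
2. *$X$ has property (T).*
3. *Every local biholomorphism from a domain to $X$ extends to the envelope of holomorphy.*

*If the model is effective, they are also equivalent to:*

4. *Every geometry on a domain is pulled back from the envelope of holomorphy.*

So curvature never matters, and the answer depends only on the complex manifold $X$, not on $G$. In particular, the Hartogs analogue of [M1, Theorem 8.1] holds for all effective models. Theorem B also gives extension whenever the universal cover of $X$ is Stein, and whenever $G$ is solvable (Lemma 6).

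Effectiveness cannot be dropped from Theorem A or from (4). Take $G=\mathbb C^2\times\mathbb Z/2$ and $H=\mathbb Z/2$. The connected double cover of $\mathbb C^2\setminus\mathbb R^2$, with Cartan connection $dz$, is a geometry. It does not extend to the envelope $\mathbb C^2$, even after a finite or discrete set is removed.

**Theorem C.** *For any model the following are equivalent.*

1. *Every geometry on a punctured ball extends to the ball.*
2. *The universal cover of $X$ is biholomorphic neither to $\mathbb C^n\setminus0$ nor to the total space of $\mathcal O(k)\to\mathbb P^{n-1}$ for any $k\ge1$.*

*If the model is effective, they are also equivalent to:*

3. *If $\Omega$ is a connected Stein $n$-fold and $K\subset\Omega$ is compact with connected complement, then every geometry on $\Omega\setminus K$ extends to $\Omega$.*

To state the last theorem, let $\mathfrak g$ be reductive. Choose Cartan and Borel subalgebras $\mathfrak t\subset\mathfrak b$, put $\mathfrak n=[\mathfrak b,\mathfrak b]$, and let $\Pi$ be the set of simple roots. For $\Theta\subset\Pi$, let $\mathfrak s_\Theta$ be the subalgebra generated by the root spaces $\mathfrak g_{\pm\alpha}$, $\alpha\in\Theta$. Put $\mathfrak p_\Theta=\mathfrak s_\Theta+\mathfrak b$, and let $\mathfrak u_\Theta$ be the sum of the positive root spaces not in $\mathfrak s_\Theta$. Consider the hypothesis

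> **(P)** For some such choice and some $I\subset\Pi$, the algebra $\mathfrak h$ is an ideal of $\mathfrak p_I$ containing $\mathfrak u_I$.

Put $J=\{\alpha\in\Pi:\mathfrak g_{-\alpha}\subset\mathfrak h\}$. For $\alpha\in\Pi\setminus I$, let $D_\alpha$ be the connected component of $\alpha$ in the Dynkin diagram of $J\cup\{\alpha\}$. Call $\alpha$ **critical** if its coroot $\alpha^\vee$ is not in $\mathfrak h$ and either

- $D_\alpha$ has type $A_m$, $m\ge1$, and $\alpha$ is an end node, or
- $D_\alpha$ has type $C_m$, $m\ge2$, and $\alpha$ is the short end node.

**Theorem D.** *Under (P), property (T) holds if and only if there is no critical root. Hypothesis (P) holds whenever $\mathfrak g$ is reductive and $X$ is compact.*

A simply connected compact homogeneous complex manifold is homogeneous under a semisimple group [W]. So Theorems B and D decide the extension problem for all simply connected compact models, whatever $G$ is.

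Parabolic models are the case $\mathfrak t\subset\mathfrak h$, where no root is critical. For a different example, consider the compact non-Kähler manifold
$$\{z\in\mathbb C^m\setminus0:\ z_1^2+\dots+z_m^2=0\}/(z\sim2z).$$
It has (T) for $m\ge5$, but not for $m=3,4$.

The criterion in Theorem B is exact for every model. I do not claim an explicit list of the models satisfying it outside the classes treated here.

## 2. Bundles with connection

We use the standard equivalent description of a geometry $E\to M$ (see [M2, §2]). It consists of the principal $G$-bundle $E\times_HG$, a connection on that bundle, and a section of the associated $X$-bundle whose covariant derivative is everywhere invertible.

Write $\xi\cdot x\in T_xX$ for the infinitesimal action of $\xi\in\mathfrak g$. In a trivialization over $U$, a geometry is a pair $(A,f)$, where $A\in\Omega^1(U,\mathfrak g)$ and $f:U\to X$, such that
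$$\nabla f=df+A\cdot f:\ TU\to f^*TX$$
is invertible. Its $H$-bundle is $f^*G$. Isomorphisms of bundles and geometries always cover the identity.

If $U\subset\mathbb C^n$ is convex and $x\in U$, parallel transport along segments from $x$ trivializes any bundle with connection holomorphically. In this *radial gauge* the connection form vanishes along those segments, so $A(x)=0$.

A *Hartogs figure* in the unit polydisc $\Delta^n$ is a set
$$\mathcal H=\{(z,w)\in\Delta^{n-1}\times\Delta:\ \|z\|_\infty<r\ \text{ or }\ |w|>r'\},\qquad 0<r,r'<1.$$

Part (c) of the next lemma is due to Buchdahl and Harris [BH] for vector bundles. For principal bundles, and the use of radial transport, see [M1, §4.3].

**Lemma 1.** *Consider principal $G$-bundles with connection, and isomorphisms preserving the connections.*

*(a) If two such bundles are defined on a convex open set, every germ of an isomorphism between them extends to that set.*

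*(b) Such a bundle on a Hartogs figure is trivial as a holomorphic bundle.*

*(c) Such bundles, and isomorphisms between them, extend across small sets.*

*Proof.* (a) Put both bundles in radial gauge at the base point of the germ. The germ commutes with parallel transport, so it is constant in these gauges. Its constant extension preserves the connections by the identity theorem.

(b) Trivialize the bundle over $\{0\}\times\Delta$. Then transport along the paths $t\mapsto(tz,w)$, $0\le t\le1$, which stay in $\mathcal H$.

(c) Isomorphisms extend by (a), because the complement of a small set in a ball is connected. Local extensions of a bundle therefore glue.

Near a point of the small set $\Sigma$, take an analytic set $V\supset\Sigma$ of codimension at least two. There is a coordinate polydisc $U$ around the point with a Hartogs figure $\mathcal H\subset U\setminus V$. Indeed, choose the $w$-axis so that the point is isolated in its intersection with $V$. In a suitable polydisc, $V$ misses $\{|w|>r'\}$ and projects onto a proper analytic subset of $\Delta^{n-1}$. Move the origin off that subset by an automorphism of $\Delta^{n-1}$.

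By (b) the bundle is trivial on $\mathcal H$, and its connection form extends to $U$ by Hartogs' theorem. This gives a bundle with connection on $U$, isomorphic to the original one over $\mathcal H$. By (a) the isomorphism continues along all paths in $U\setminus V$, which is simply connected. It then extends across $V\setminus\Sigma$. ∎

It follows that isomorphisms of geometries extend across small sets, so local extensions of a geometry glue.

**Lemma 2.** *For an effective model, a geometry has no nontrivial automorphism. Two geometries on a connected manifold that are isomorphic near one point are isomorphic.*

*Proof.* In radial gauge at $x$, an automorphism is a constant $g\in G$ with $gf=f$. Since $df_x=(\nabla f)_x$ is invertible, $g$ fixes an open subset of $X$ pointwise. Hence $g=1$.

A germ of an isomorphism continues along all paths by Lemma 1(a), and it keeps matching the sections by the identity theorem. The continuation is single-valued by the first assertion. ∎

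## 3. The local theorem

The main idea is to extend the infinitesimal action of $\mathfrak g$, pulled back by $\nabla f$, before extending $f$. In the flat case these vector fields already appear in [M1, §3.3].

**Proposition 3.** *Let $U$ be a polydisc, and let $U_0\subset U$ be a connected open set on which every holomorphic function extends to $U$. Let $A\in\Omega^1(U,\mathfrak g)$, and let $f:U_0\to X$ have $\nabla f$ invertible. The maps*
$$\rho_y:\mathfrak g\to T_yU,\qquad \rho_y(\xi)=(\nabla f)_y^{-1}\big(\xi\cdot f(y)\big),$$
*extend holomorphically to all $y\in U$. Put $Z=\{y\in U:\operatorname{rank}\rho_y<n\}$. Then:*

*(a) $Z$ is analytic of codimension at least two, and $f$ extends to $U\setminus Z$ with $\nabla f$ invertible.*

*(b) Neither $f$ nor the geometry $(A,f)$ extends to any point of $Z$.*

*(c) If $x\in U$ and $A(x)=0$, then $f$ is a local biholomorphism on $B\setminus Z$ for some ball $B$ around $x$.*

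*Proof.* The map $\rho$ is a matrix of holomorphic functions on $U_0$, so it extends. Clearly $Z$ is analytic and misses $U_0$. A hypersurface component of $Z$ would be the zero set of some $h\in\mathcal O(U)$, and then $1/h$ would not extend from $U_0$. So $\operatorname{codim}Z\ge2$.

(a) On $U_0$ we have
$$\nabla f(\rho(\xi))=\xi\cdot f\qquad\text{for all }\xi\in\mathfrak g. \tag{1}$$
Cover $U\setminus Z$ by balls on which $\rho$ has a holomorphic right inverse $\eta$. Thus $\eta$ is a $\mathfrak g$-valued 1-form with $\rho\circ\eta=\mathrm{id}$. Let $f$ be any germ of a solution of (1) at a point $y$ of such a ball. Then $\nabla f=\eta\cdot f$, that is,
$$df+(A-\eta)\cdot f=0.$$
So $f$ is parallel for the connection $A-\eta$, and is constant in the radial gauge of that connection at $y$. Hence $f$ extends to the whole ball, and (1) persists by the identity theorem.

It follows that $f$ continues along every path in $U\setminus Z$. This set is simply connected, so $f$ extends to it. Equation (1) shows that $\nabla f$ is onto, hence invertible.

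(b) If the geometry extends to a point of $Z$, then $f$ extends there too, by Lemma 1(c) applied to the isomorphism of $G$-bundles. If $f$ extends, then $\det\nabla f$ is nonzero off $Z$, and so is nonzero everywhere near the point. Then (1) shows that $\rho$ is onto there, a contradiction.

(c) By (1), $A\cdot f=\nabla f\circ\rho\circ A$. Therefore
$$df=\nabla f\circ(\mathrm{id}-\rho\circ A)\qquad\text{on }U\setminus Z. \tag{2}$$
The endomorphism $\rho\circ A$ of $TU$ is holomorphic on all of $U$, including $Z$, and it vanishes at $x$. So $\mathrm{id}-\rho\circ A$ is invertible near $x$. ∎

Define a **singular chart** to be a local biholomorphism $f:B\setminus Z\to X$ that extends to no point of $Z$. Here $B$ is a ball or polydisc around $0$, and $Z\ni0$ is analytic of codimension at least two. We shrink $B$ freely.

**Corollary 4 (every singularity is a flat singularity).** *Suppose a geometry $E\to M\setminus\Sigma$, with $\Sigma$ small, does not extend to $s\in\Sigma$. Then there is a singular chart $f:B\setminus Z\to X$ centred at $s$, with $Z\subset\Sigma$ and $E\cong f^*G$ over $B\setminus\Sigma$. The geometry extends exactly to $B\setminus Z$.*

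*Proof.* Extend the $G$-bundle and its connection by Lemma 1(c). Take the radial gauge at $s$ on a polydisc $U$, and apply Proposition 3 with $U_0=U\setminus\Sigma$. ∎

Proposition 3 with $A=0$ also shows that (T) holds if and only if $X$ has no singular chart.

## 4. Proofs of Theorems A and B

We use two classical facts.

- The envelope $\hat M$ is Stein, and every holomorphic map from $M$ to a Stein manifold extends to $\hat M$ [R].
- A domain $Y$ is Stein if every local biholomorphism from a Hartogs figure to $Y$ extends holomorphically to the polydisc (Docquier–Grauert [DG]).

The following is the usual argument with domains of existence.

**Lemma 5.** *Let $\mathcal F$ be a sheaf of sets on complex $n$-manifolds, with pullbacks under local biholomorphisms. Suppose that two sections on a connected manifold agree whenever they agree near a point. Suppose also that $\mathcal F(\Delta^n)\to\mathcal F(\mathcal H)$ is onto for every Hartogs figure. Then $\mathcal F(\hat M)\to\mathcal F(M)$ is bijective for every domain $M$.*

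*Proof.* The first hypothesis gives injectivity. It also shows that the étale space of $\mathcal F$ over $\hat M$ is Hausdorff. For a local biholomorphism $W\to\hat M$, the continuous lifts to the étale space correspond to the elements of $\mathcal F(W)$.

So a section over $M$ gives a lift $j:M\to Y$ of $\iota$, where $p:Y\to\hat M$ is a connected component of the étale space.

Let $\phi:\mathcal H\to Y$ be a local biholomorphism. As $\hat M$ is Stein, $p\phi$ extends to $\psi:\Delta^n\to\hat M$. The Jacobian divisor of $\psi$ misses $\mathcal H$, so it is empty. The section of $\mathcal F$ defined by $\phi$ extends to $\Delta^n$, and this gives a lift of $\psi$ extending $\phi$. Hence $Y$ is Stein.

Therefore $j$ extends to $\hat\jmath:\hat M\to Y$, and $p\hat\jmath=\mathrm{id}$ by the identity theorem. This is the required section over $\hat M$. ∎

**Proof of Theorem A.** Let $\mathcal F(W)$ be the set of pairs consisting of an analytic set $Z\subset W$ of codimension at least two, possibly empty, and an isomorphism class of geometries on $W\setminus Z$ that extend to no point of $Z$. This is a sheaf, because isomorphisms are unique by Lemma 2.

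Suppose two sections on a connected $W$, with sets $Z$ and $Z'$, agree near a point. By Lemma 2 the geometries are isomorphic on $W\setminus(Z\cup Z')$. Non-extendability forces $Z=Z'$, so the sections agree.

Now take a section over $\mathcal H$, with set $Z_0$. By Lemma 1(c) and (b), its $G$-bundle with connection extends to $\mathcal H$ and is trivial there. The connection form then extends to $\Delta^n$. Proposition 3, with $U_0=\mathcal H\setminus Z_0$, gives a section over $\Delta^n$. It agrees with the given section on $U_0$, and hence on $\mathcal H$.

So Lemma 5 applies. The given geometry is a section over $M$ with empty singular set, and its extension to $\hat M$ is what the theorem asserts. ∎

**Proof of Theorem B.**

(2)⇒(1). There are no singular charts. So local extensions exist by Corollary 4, and they glue.

(1)⇒(2). A singular chart $f$ would give a geometry $(0,f)$ that does not extend, by Proposition 3(b).

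(2)⇒(3). By Proposition 3 with $A=0$ and by (T), every local biholomorphism $\mathcal H\to X$ extends to a local biholomorphism $\Delta^n\to X$. Apply Lemma 5 to the sheaf of local biholomorphisms to $X$.

(1)⇒(4), for effective models. The set $Z$ of Theorem A must be empty.

(3)⇒(2) and (4)⇒(2). The envelope of $B\setminus Z$ is $B$. So either condition excludes singular charts, by Proposition 3(b). ∎

## 5. Singular charts

Let $f:B\setminus Z\to X$ be a singular chart. Apply Proposition 3 with $A=0$. Then $\rho$ is an infinitesimal action of $\mathfrak g$ on $B$, for which $f$ is equivariant, and $Z$ is exactly the set where $\rho$ is not transitive. Hence $Z$ is preserved by the local flows of $\mathfrak g$, and by those of any vector field commuting with $\mathfrak g$.

Since $B\setminus Z$ is simply connected, $f$ lifts to the universal cover of $X$. Lifting or projecting does not change $\rho$. So $X$ has a singular chart with a given $Z$ if and only if its universal cover does. **When studying singular charts, we therefore assume that $G$ is connected and simply connected, and that $H$ is connected.**

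We use three standard facts.

**(F1)** An infinitesimal holomorphic action of a semisimple Lie algebra is linear in suitable coordinates near a fixed point [GS].

**(F2)** If a subalgebra $\mathfrak k$ of a reductive Lie algebra contains $\mathfrak n$, then $\mathfrak s_\Theta+\mathfrak n\subset\mathfrak k\subset\mathfrak p_\Theta$ for some $\Theta$. Moreover, $\mathfrak n$ has exactly one fixed point on each flag manifold.

For algebraic $\mathfrak k$, the first assertion is the structure theorem for horospherical subgroups [Ti]. The general case follows because $\mathfrak k$ contains the derived algebra of its algebraic hull.

**(F3)** In a nontrivial irreducible module of a semisimple group, the orbit of a highest weight vector, together with $0$, is a closed cone. If the group is simple and this cone is the whole module, then the module is the standard module of $\mathfrak{sl}_c$ or $\mathfrak{sp}_c$, or its dual [O]. These are the fundamental modules attached to an end node of $A_m$ or to the short end node of $C_m$.

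**Lemma 6.** *If a solvable subalgebra $\mathfrak r\subset\mathfrak g$ spans every tangent space of $X$, then $X$ has no singular chart.*

*Proof.* Given a singular chart, the image of $\Lambda^n\mathfrak r$ in the $n$-vector fields on $B$ is a nonzero finite-dimensional $\mathfrak r$-module. By Lie's theorem it contains a common eigenvector $\nu\ne0$. The zero set of $\nu$ is $\mathfrak r$-invariant, and $\mathfrak r$ is transitive on the connected set $B\setminus Z$. So the zero set lies in $Z$. As it is a divisor, it is empty. Then $\rho$ is onto at $0$, a contradiction. ∎

## 6. Proof of Theorem C

The next proposition is a local, infinitesimal counterpart of the characterization of homogeneous cones by Huckleberry and Oeljeklaus [HO]. Our vector fields are only germs, so we give a direct proof.

**Proposition 7.** *If the simply connected model $X$ has a singular chart with $Z=\{0\}$, then $X$ is $\mathbb C^n\setminus0$ or the total space of $\mathcal O(k)\to\mathbb P^{n-1}$ with $k\ge1$.*

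*Proof.* Since $Z$ is invariant, $\mathfrak g$ fixes $0$. Take a Levi decomposition $G=S\ltimes R$, and linearize $\mathfrak s$ by (F1). In this proof, $\mathfrak n\subset\mathfrak b$ refer to $\mathfrak s$.

*Step 1: a map to a flag manifold.* Choose a $\mathfrak b$-eigenvector $v\in B\setminus0$, and take $f(v)$ as base point of $X$. Then $\mathfrak h=\ker\rho_v$ contains $\mathfrak n$. Apply (F2) to the projection of $\mathfrak h$ to $\mathfrak s$, and let $P\subset S$ be the resulting parabolic subgroup.

If $P=S$, that projection is onto. Then $\mathfrak r+\mathfrak h=\mathfrak g$, so the ideal $\mathfrak r$ is transitive, contrary to Lemma 6. Hence $d=\dim S/P\ge1$. Composing $f$ with $X\to S/P$ gives an equivariant submersion
$$\kappa:B\setminus0\to S/P,$$
where $\mathfrak r$ acts trivially on $S/P$.

*Step 2: $d\ge n-1$.* Embed $S/P$ in a projective space. By Levi's extension theorem $\kappa$ is meromorphic at $0$, so it is given by holomorphic functions $[\phi_0:\dots:\phi_N]$ without common factor. It does not extend holomorphically to $0$, since $S/P$ has no $S$-fixed point. So the common zero set of the $\phi_i$ is exactly $\{0\}$.

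Choose $d+1$ hyperplanes with no common point on $S/P$. They give $d+1$ linear combinations of the $\phi_i$ whose common zero set is $\{0\}$. Thus $d+1\ge n$.

*Step 3: $S$ is transitive on $\mathbb C^n\setminus0$.* The differential $d\kappa_v$ maps $\mathfrak sv$ onto the tangent space of $S/P$. So $\mathfrak sv\ne0$, the weight of $v$ is nonzero, and $v\in\mathfrak sv$. All the points $\kappa(tv)$ are fixed by $\mathfrak n$, so they coincide, and $d\kappa_v(v)=0$. Therefore
$$n\ge\dim\mathfrak sv\ge d+1\ge n.$$
The orbit $Sv$ is thus open, and by (F3) it equals $\mathbb C^n\setminus0$. Every nonzero vector is now an eigenvector of some Borel subalgebra, so $\kappa$ is constant on punctured lines. Since $d=n-1$, the kernel of $d\kappa$ is spanned by the Euler field $\varepsilon$.

*Step 4: the radical.* It follows that $\rho(\mathfrak r)=W\varepsilon$, where $W$ is a finite-dimensional $\mathfrak s$-module of holomorphic functions on $B\setminus0$, and hence on $B$.

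Let $\mathrm{Pol}_k$ be the space of homogeneous polynomials of degree $k$. Since $S$ is transitive on $\mathbb P^{n-1}$, these modules are irreducible by Borel–Weil. Their dimensions are distinct. Taking Taylor components shows that $W$ is a finite sum of some of the $\mathrm{Pol}_k$.

For $p\in\mathrm{Pol}_k$ and $q\in\mathrm{Pol}_l$ we have $[p\varepsilon,q\varepsilon]=(l-k)pq\,\varepsilon$. Taking $l$ to be the largest degree in $W$ shows that at most one positive degree occurs.

If no positive degree occurs, put $Y=\mathbb C^n\setminus0$. All the vector fields are linear, so $G$ acts transitively on $Y$.

If the degree $k\ge1$ occurs, let $Y$ be the total space of $\mathcal O(k)$. Following [M1, §3.3], define $\delta:\mathbb C^n\setminus0\to Y$ by sending $z$ to the form of degree $k$ on $\mathbb Cz$ with value $1$ at $z$. This is a $\mathrm{GL}_n$-equivariant local biholomorphism. On a line it is $t\mapsto t^{-k}$. So for $p\in\mathrm{Pol}_k$ it carries $p\varepsilon$ to fibrewise translation by the section $-kp$. The action of $\mathfrak g$ therefore integrates to a transitive action of $G$ on $Y$.

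In both cases $Y$ is simply connected, and the point corresponding to $v$ has isotropy algebra $\mathfrak h$. Hence $Y\cong G/H$. ∎

**Proof of Theorem C.** Corollary 4 and Proposition 7 give (2)⇒(1).

The identity of $\mathbb C^n\setminus0$ and the maps $\delta$ are singular charts with $Z=\{0\}$. So if (2) fails, $X$ has such a chart, and its flat geometry does not extend. This proves (1)⇒(2).

Clearly (3) implies (1). Conversely, the envelope of $\Omega\setminus K$ is $\Omega$, by Hartogs' theorem for Stein manifolds. The set $Z$ of Theorem A lies in $K$. It is a compact analytic subset of a Stein manifold, so it is finite. By (1) it is empty. ∎

## 7. Proof of Theorem D

### Compact models satisfy (P)

Let $X$ be compact and $\mathfrak g$ reductive. We may take $G$ connected, but here we do not assume that $H$ is connected. By the normalizer theorem of Borel–Remmert and Tits [BR], the normalizer of $H^0$ is a parabolic subgroup $P_I$.

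The group $P_I/H^0$ has the discrete cocompact subgroup $H/H^0$, so it is unimodular. Choose $\zeta\in\mathfrak t$ on which the roots in $I$ vanish and the other simple roots equal $1$. The eigenvalues of $\operatorname{ad}\zeta$ on $\mathfrak p_I$ are nonnegative, and they are positive on $\mathfrak u_I$. Its trace on $\mathfrak p_I/\mathfrak h$ is zero. Hence $\mathfrak u_I\subset\mathfrak h$.

Now assume (P), and return to the convention of Section 5. Since $\mathfrak h/\mathfrak u_I$ is an ideal of a reductive algebra, $J$ is a union of components of $I$, and
$$\mathfrak s_J+\mathfrak u_I\subset\mathfrak h\subset\mathfrak p_J.$$
The group $P_I$ acts on $X$ on the right. This makes $X\to G/P_I$ a principal bundle whose structure algebra $\mathfrak a=\mathfrak p_I/\mathfrak h$ is reductive.

Types $A$ and $C$ will enter for the same reason as in the smoothness criterion for horospherical varieties (see [Ti]), although we do not use that criterion.

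### A critical root contradicts (T)

Let $\alpha$ be critical. Put $\Theta=J\cup\{\alpha\}$ and $\mathfrak s=\mathfrak s_{D_\alpha}$, with corresponding group $S$.

The algebra $\mathfrak s\cap\mathfrak h$ lies in the maximal parabolic subalgebra $\mathfrak s\cap\mathfrak p_I$. It contains the derived algebra of that parabolic, and it does not contain $\alpha^\vee$. So it is the annihilator of a highest weight vector in the fundamental module $\mathbb C^c$ attached to $\alpha$, where $c\ge2$. We obtain an $S$-equivariant immersion $j:\mathbb C^c\setminus0\to P_\Theta/H$ through the base point.

Since $\mathfrak p_\Theta=\mathfrak s+\mathfrak h+\mathfrak b$, we can choose a complement $\mathfrak w\subset\mathfrak b$ to $\mathfrak s+\mathfrak h$ in $\mathfrak p_\Theta$. Using the right action, form the map
$$(x,w)\mapsto j(x)\exp w\in P_\Theta/H.$$
It is $S$-equivariant, so its rank depends only on $w$. It is a local biholomorphism at $w=0$, and hence for all $w$ in a ball $W\subset\mathfrak w$.

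Let $U^-$ be the unipotent group opposite to $\exp\mathfrak u_\Theta$. Then $U^-\times P_\Theta/H\to X$ is an open embedding. So
$$U^-\times(\mathbb C^c\setminus0)\times W\to X,\qquad (u,x,w)\mapsto u\,j(x)\exp w,$$
is a local biholomorphism. At $u=1$, its projection to $G/P_I$ is $x\mapsto[x]\in\mathbb P^{c-1}\subset G/P_I$, which has no limit at $x=0$. Hence (T) fails.

### A singular chart produces a critical root

Let $f:B\setminus Z\to X$ be a singular chart. After moving the origin, we may assume that $Z$ is smooth at $0$. Let $\gamma:B\setminus Z\to G/P_I$ be the projection of $f$.

*Step 1: $\gamma$ does not extend to $0$.* If $\gamma(x)=gP_I$, then $\ker\rho_x=\operatorname{Ad}(g)\mathfrak h$. If $\gamma$ extended, these kernels would extend to a subbundle $\mathcal K\subset B\times\mathfrak g$. The induced map $(B\times\mathfrak g)/\mathcal K\to TB$ is a map between bundles of rank $n$, and it is invertible off $Z$. It would then be invertible at $0$, a contradiction.

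*Step 2: the isotropy algebra of the right action is solvable.* Pull back the vector fields of $\mathfrak a$ by $f$ and extend them to $B$. They commute with $\mathfrak g$, so they preserve $Z$. Off $Z$, no nonzero element of $\mathfrak a$ has a zero. Let $\mathfrak a_0$ be the isotropy algebra at $0$.

Suppose that $\mathfrak a_0$ contains a copy of $\mathfrak{sl}_2$. Linearize it, and choose an invariant complement $L\ne0$ to $T_0Z$. Near the origin, $L\cap Z=\{0\}$. A small highest weight vector in $L$ is then a point outside $Z$ at which a nonzero element of $\mathfrak{sl}_2$ vanishes. This is impossible, so $\mathfrak a_0$ is solvable.

*Step 3: passage to a quotient.* By Step 2, $\mathfrak a_0$ lies in a Borel subalgebra of $\mathfrak a$. Conjugate $\mathfrak t\subset\mathfrak b$ by an element of $P_I$ so that the image of $\mathfrak b$ in $\mathfrak a$ is opposite to that Borel subalgebra. This does not affect which roots are critical, because $P_I$ normalizes $\mathfrak h$. The image $\bar{\mathfrak n}$ of $\mathfrak n$ in $\mathfrak a$ now meets $\mathfrak a_0$ trivially.

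So the orbits of $\bar{\mathfrak n}$ form a regular foliation near $0$. Write $B=B'\times B''$, with leaves $\{x\}\times B''$. Then $Z=Z'\times B''$.

Let $H'$ be the connected group with Lie algebra $\mathfrak h'=\mathfrak h+\mathfrak n$. It is closed, because the adjoint representation of $P_I/H$ maps $H'/H$ isomorphically onto a closed unipotent group. We have
$$\mathfrak s_J+\mathfrak n\subset\mathfrak h'\subset\mathfrak p_J,$$
so $P_J$ normalizes $\mathfrak h'$.

The chart $f$ descends to a local biholomorphism $f':B'\setminus Z'\to G/H'$. The action of $\mathfrak g$ descends to $B'$ and preserves $Z'$. Let $\gamma':B'\setminus Z'\to G/P_J$ be the projection of $f'$. If $\gamma'(x)=gP_J$, the isotropy algebra at $x$ is $\operatorname{Ad}(g)\mathfrak h'$.

*Step 4: the isotropy algebra at the origin.* Let $\mathfrak k\subset\mathfrak g$ be the isotropy algebra at $0\in B'$. By continuity, $\operatorname{Ad}(g)\mathfrak h'\subset\mathfrak k$ for every cluster value $gP_J$ of $\gamma'$ at $0$. Cluster values exist because $G/P_J$ is compact. After translating $f$ by an element of $G$, we may assume that $\mathfrak h'\subset\mathfrak k$. By (F2),
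$$\mathfrak s_\Theta+\mathfrak n\subset\mathfrak k\subset\mathfrak p_\Theta\qquad\text{for some }\Theta\supset J.$$

Every cluster value $gP_J$ now satisfies $\operatorname{Ad}(g)\mathfrak n\subset\mathfrak p_\Theta$. So $g^{-1}P_\Theta$ is fixed by $\mathfrak n$, and $g\in P_\Theta$. Hence the projection $\pi:B'\setminus Z'\to G/P_\Theta$ of $\gamma'$ tends to the base point at $0$. By Riemann's extension theorem, $\pi$ extends holomorphically near $0$.

If $\Theta\subset I$, then $\gamma$ would factor through $\pi$, contrary to Step 1. So we can choose $\alpha\in\Theta\setminus I$. Let $D$ be its connected component in $\Theta$. Put $\mathfrak s=\mathfrak s_D\subset\mathfrak k$, with corresponding group $S$.

*Step 5: the representation on a fibre.* The map $\pi$ is equivariant, so it is a submersion. Let $F$ be the germ of its fibre through $0$. The flows of $\mathfrak g$ sweep out a neighbourhood of $0$ from $F$, and they preserve $Z'$. Hence $F\not\subset Z'$.

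The simple algebra $\mathfrak s$ preserves $F$ and fixes $0$. By (F1), identify $F$ with a neighbourhood of $0$ in an $S$-module $V$.

For $x\in F\setminus Z'$ we have $\gamma'(x)\in P_\Theta/P_J$. So $\gamma'(x)=ss'P_J$, where $s\in S$ and $s'$ lies in the group of $\mathfrak s_{\Theta\setminus D}$, which centralizes $\mathfrak s$. The isotropy algebra of $x$ in $\mathfrak s$ is therefore
$$\mathfrak s_x=\operatorname{Ad}(s)(\mathfrak s\cap\mathfrak h'). \tag{3}$$
Since $\alpha\notin J$, this is a proper subalgebra, so $V$ is not a trivial module.

The vectors of $V$ killed by the nilradical of some Borel subalgebra of $\mathfrak s$ form a closed cone, by compactness of the flag manifold. By (3) this cone contains $F\setminus Z'$, so it is all of $V$. In particular, every nontrivial irreducible summand of $V$ is one of the modules listed in (F3).

There is only one nontrivial summand. Otherwise, take a highest weight vector $v_1$ in one and a lowest weight vector $v_2$ in another. The nilradical of some Borel subalgebra kills $v_1+v_2$, so that Borel subalgebra preserves both $\mathbb Cv_1$ and $\mathbb Cv_2$. The common stabilizer of the two lines is then a parabolic subalgebra containing $\mathfrak t\cap\mathfrak s$. It must contain $\mathfrak g_\theta$ or $\mathfrak g_{-\theta}$, where $\theta$ is the highest root of $\mathfrak s$. But $\mathfrak g_{-\theta}$ moves the first line and $\mathfrak g_\theta$ moves the second, a contradiction.

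*Step 6: $\alpha$ is critical.* By (3), $\mathfrak s\cap\mathfrak h'$ is the annihilator of a nonzero vector $v$ in the unique nontrivial summand. It contains $\mathfrak n\cap\mathfrak s$, so $v$ is a highest weight vector. By (F3), its weight is the fundamental weight of a node $\beta\in D$, where $\beta$ is an end node in type $A$ or the short end node in type $C$.

The only negative simple root space of $\mathfrak s$ that does not kill $v$ is $\mathfrak g_{-\beta}$. Hence $D\setminus J=\{\beta\}$, and so $\beta=\alpha$. Since $D\subset J\cup\{\alpha\}\subset\Theta$, we have $D=D_\alpha$. Finally $\alpha^\vee v=v$, so $\alpha^\vee\notin\mathfrak h'$, and therefore $\alpha^\vee\notin\mathfrak h$. Thus $\alpha$ is critical. ∎

## References

[BH] N. Buchdahl and A. Harris, *Holomorphic connections and extension of complex vector bundles*, Math. Nachr. 204 (1999), 29–39.

[BR] A. Borel and R. Remmert, *Über kompakte homogene Kählersche Mannigfaltigkeiten*, Math. Ann. 145 (1962), 429–439.

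[DG] F. Docquier and H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[GS] V. Guillemin and S. Sternberg, *Remarks on a paper of Hermann*, Trans. Amer. Math. Soc. 130 (1968), 110–116.

[HO] A. Huckleberry and E. Oeljeklaus, *A characterization of complex homogeneous cones*, Math. Z. 170 (1980), 181–194.

[I] S. Ivashkovich, *Extra extension properties of equidimensional holomorphic mappings: results and open questions*, arXiv:0810.4588.

[M1] B. McKay, *Extension phenomena for holomorphic geometric structures*, SIGMA 5 (2009), 058.

[M2] B. McKay, *The Hartogs extension problem for holomorphic parabolic and reductive geometries*, Monatsh. Math. 181 (2016); arXiv:1302.5796.

[O] A. L. Onishchik, *Topology of Transitive Transformation Groups*, Johann Ambrosius Barth, 1994.

[R] H. Rossi, *On envelopes of holomorphy*, Comm. Pure Appl. Math. 16 (1963), 9–17.

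[Ti] D. A. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.

[W] H.-C. Wang, *Closed manifolds with homogeneous complex structure*, Amer. J. Math. 76 (1954), 1–32.
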